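# Schauder bases in orbits of unitary representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which unitary representations of connected groups admit a Schauder basis drawn from a single orbit. For a connected locally compact group acting on an infinite-dimensional separable Hilbert space, such a basis exists if and only if the representation is cyclic and has no nonzero finite-dimensional subrepresentation. In that case a generic vector generates such bases, with basis constants arbitrarily close to one. The recent theorem of Freeman, Liehr and Taylor that $L^2(\mathbb R)$ has a basis of translates is the case of the regular representation of $\mathbb R$. Applications include bases of translates on all noncompact connected Lie groups and Gabor bases with infinitely many channels.

## 1. Introduction

Systems of translates, Gabor systems and wavelets are all produced in the same way. A group acts unitarily on a Hilbert space, and one keeps countably many vectors from one orbit. In this article we determine, for connected groups, exactly when this procedure can give a Schauder basis.

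Most earlier work asks for frames or orthonormal bases and concerns irreducible representations. Square-integrable representations have orbits containing frames [FG, FS]. Gröchenig and Rottensteiner [GR] raised the general question for orthonormal bases, and answered it for the square-integrable representations modulo the center of graded nilpotent groups with one-dimensional center. Oussa [Ou] recently constructed nearly Parseval frames for the infinite-dimensional irreducible representations of exponential solvable groups and of connected semisimple groups with finite center. Führ and Oussa [FO] studied frames for regular representations.

For reducible representations, frames and Riesz bases may fail to exist. Already $L^2(\mathbb R)$ has no Riesz basis of translates [OZ] and no frame of translates [CDH]. The question of Olson and Zalik, whether it has a Schauder basis of translates, remained open for over thirty years. Freeman, Liehr and Taylor [FLT] answered it affirmatively, following work on complete systems and Schauder frames by Olevskii [Ol] and by Lev and Tselishchev [LT].

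Their proof takes place on the Fourier side, where the generator becomes a weight and the group elements become characters. It thus relies on commutativity, and it does not indicate which other symmetries generate bases. We show that for connected groups there are only two obstructions, both elementary.

### 1.1. Main results

All representations are unitary and strongly continuous, and act on separable complex Hilbert spaces. A representation is *cyclic* if some orbit has dense linear span. It is *weakly mixing* if it has no nonzero finite-dimensional subrepresentation.

**Theorem 1.1.** *Let $\pi$ be a representation of a connected locally compact group $G$ on an infinite-dimensional Hilbert space $H$. The following are equivalent.*

1. *There are $v\in H$ and $(g_n)\subset G$ such that $(\pi(g_n)v)$ is a Schauder basis of $H$.*
2. *The representation $\pi$ is cyclic and weakly mixing.*
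3. *For every $v$ in a dense $G_\delta$ subset of $H$ and every $\varepsilon>0$, there is $(g_n)\subset G$ such that $(\pi(g_n)v)$ is a Schauder basis of $H$ with basis constant less than $1+\varepsilon$.*

We assume neither irreducibility, integrability, unimodularity nor the type I property. The first consequence settles the Olson–Zalik question on connected groups.

**Corollary 1.2.** *Let $G$ be a nontrivial, connected, second countable, locally compact group. Then $L^2(G)$ has a Schauder basis of left translates of one function if and only if $G$ is not compact. In that case, so does every nonzero closed left-invariant subspace of $L^2(G)$.*

This covers all Paley–Wiener spaces on $\mathbb R^d$, and $L^2$ of every symmetric space of noncompact type. The next consequence shows that one sequence of group elements can serve infinitely many representations at once.

**Corollary 1.3.** *Let $\pi_1,\pi_2,\ldots$ be infinite-dimensional irreducible representations of a connected locally compact group, with repetitions allowed. Then a generic orbit of $\bigoplus_k\pi_k$ contains a Schauder basis.*

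For copies of the Schrödinger representation, this gives Gabor Schauder bases of $L^2(\mathbb R;\ell^2)$. By the density theorem for superframes [Ba], that space has no Gabor frame. Finally, for $G=\mathbb R^d$ we obtain the following.

**Corollary 1.4.** *Let $\mu$ be a finite Borel measure on $\mathbb R^d$ with infinite support. There is a finite measure $\nu$ equivalent to $\mu$ such that $L^2(\nu)$ has a Schauder basis of exponentials if and only if $\mu$ has no atoms.*

Corollary 1.4 could also be reached by adapting the proof in [FLT]. The main new content of Theorem 1.1 is the noncommutative case.

**Remark 1.5.** In general, neither an unconditional basis [OZ] nor basis constant one [FLT] is possible. The theorem also holds for $G=\mathbb Z$; see Remark 7.2. We do not know whether it holds for arbitrary groups.

### 1.2. Notation

We write $gv$ for $\pi(g)v$, and inner products are linear in the first entry. For a linearly independent finite list $(x_i)$, we let $K((x_i))$ be the largest norm of its partial sum projections on its span. We set $K=\infty$ for a dependent list and $K=1$ for the empty list. If $\Lambda=(\lambda_i)$ is a list in $G$, then $\Lambda v=(\lambda_iv)$. The unit circle is $\mathbb T$, and tori carry Haar probability measure.

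### 1.3. Results used without proof

Besides textbook facts, the proof of Theorem 1.1 uses four results.

- A finite construction on tori from [FLT], stated as Theorem 3.1.
- Moore's theorem [Mo] on the Mautner phenomenon, stated in the proof of Lemma 5.1.
- The theorem of Dixmier and Maréchal [DM] that the cyclic vectors of a cyclic representation are dense.
- The Gleason–Yamabe theorem [MZ]: every identity neighborhood in a connected locally compact group contains a compact normal subgroup with Lie quotient.

## 2. Outline of the construction

As in [FLT], we add finitely many group elements at a time and change the generator slightly at each stage. Let $E_0$ be the span of the vectors already chosen, and let $h\perp E_0$ be the normalized error in approximating the next target. We seek new orbit vectors that are essentially of the form
$$
\xi_i+\phi(\xi_i)h .
$$
Here the $\xi_i$ are orthogonal to $E_0$ and $h$ and have basis constant close to one, and the functional $\phi$ has norm bounded below. Such a family reduces the error by a fixed factor and leaves the old partial sums undisturbed.

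Suppose that $h=\sum_jc_js_jv$ with $s_j\in G$. The coefficients may be huge, so the vectors $s_jv$ cannot themselves be added. We choose $g\in G$ such that many powers $g^kv$ are almost orthonormal, and use these powers to imitate the characters of a torus. The finite construction of [FLT] then gives, for each $j$, a family $s_jg^kv'$ whose span partly captures $s_jv$. Each family receives its own torus variables. Bessel's inequality then makes the remainders of different families almost orthogonal, whatever the relations between $g$ and the $s_j$.

These families capture every combination of the $s_jv$, including those in $E_0$. To retain only $h$, we add a small auxiliary vector to the generator. It contributes a quadratic form to the Gram matrix that suppresses all unwanted combinations. The use of an almost degenerate auxiliary Gram matrix, and of an ordering by columns, is adapted from [FLT, Section 16], where the perturbation is a scalar weight. Our additive version needs $g$ to commute approximately with the $s_j$ on just one vector. It is carried out in Sections 3 and 4.

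Sections 5 and 6 supply that vector through a dichotomy. If some nonzero subrepresentation factors through the product of a vector group and a compact group, we find the vector there. Otherwise, conjugating a suitable one-parameter subgroup sends the spectrum of every vector to infinity. We then store a small copy of the target in the generator, an idea used in [AO, FOSZ, Ou], and recover it with commuting group elements. Section 7 assembles the stages by a Baire category argument.

## 3. A finite-dimensional construction

### 3.1. Approximating the constant function

The following statement is contained in [FLT, Corollary 15.4].

**Theorem 3.1** (Freeman, Liehr, Taylor). *For $0<\sigma\le1$ there is $z_0(\sigma)>0$ with the following property. Given $0<z<z_0(\sigma)$ and $\epsilon>0$, there are a trigonometric polynomial $0<W\le1$ on some torus $\mathbb T^n$, with $\int W>1-\epsilon$, and distinct nonconstant characters $\chi_1,\ldots,\chi_N$ such that, for the probability density $W/\int W$,*
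$$
K\bigl((\chi_i-\mathbb E\chi_i)\bigr)<1+\frac\sigma2,
\qquad
\max_{0\ne F\in\operatorname{span}(\chi_i)}\frac{|\mathbb EF|^2}{\operatorname{Var}F}=z .
$$

We restate it in terms of Haar measure.

**Lemma 3.2.** *Fix $0<\sigma\le1$ and $0<z<z_0(\sigma)$. For every $0<t<1/4$ there are distinct nonconstant characters $\chi_1,\ldots,\chi_N$ of some torus $\mathbb T^n$ and a trigonometric polynomial $\Psi$, with $\|\Psi-1\|_2\le t$, having the following properties. For $F=\sum_ia_i\chi_i$, put*
$$
\ell(F)=\int F\Psi,\qquad F^\circ=F\Psi-\ell(F).
$$

1. *$K((\chi_i^\circ))\le1+\sigma/2+t$.*
2. *The number $z_t=\max_{F\neq0}|\ell(F)|^2/\|F^\circ\|_2^2$ satisfies $|z_t-z|\le t$.*
3. *$\sum_i|\ell(\chi_i)|^2\le t^2$, and $|a_i|\le8\|F^\circ\|_2$ for every $i$.*

*Proof.* Apply Theorem 3.1 and set $\Psi_0=(W/\int W)^{1/2}$. Then $\|\Psi_0\|_2=1$. Since $\sqrt W\ge W$, we also have $\|\Psi_0-1\|_2^2\le2\epsilon$. Moreover,
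$$
\mathbb EF=\langle F\Psi_0,\Psi_0\rangle,\quad
\operatorname{Var}F=\|F\Psi_0-(\mathbb EF)\Psi_0\|_2^2,\quad
\|F\Psi_0\|_2^2\le(1+z)\operatorname{Var}F .
$$
Thus, projecting $F\Psi_0$ onto $1$ instead of onto $\Psi_0$ changes its coefficient and its remainder by $O(\sqrt{\epsilon\operatorname{Var}F})$, uniformly in $F$. For small $\epsilon$, properties (1) and (2) therefore hold for $\Psi_0$ with strict inequalities. They persist for a trigonometric polynomial $\Psi$ sufficiently close to $\Psi_0$.

Since $\ell(\chi_i)=\int\chi_i(\Psi-1)$, the first part of (3) is Bessel's inequality. The second follows from $\|\chi_i^\circ\|_2\ge1-2t\ge1/2$ and $K((\chi_i^\circ))\le2$. ∎

### 3.2. A quadratic form with prescribed null space

Call a list of unit vectors $\eta_1,\ldots,\eta_m\in\mathbb C^D$ *rigid* if every linear operator on their span that has all the $\eta_j$ as eigenvectors is scalar. Every list in $\mathbb C^1$ is rigid.

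Fix a rigid list, nonzero scalars $c_1,\ldots,c_m$ and an integer $M$. The set of *rows* is
$$
R=\{1,\ldots,M\}\times\{1,\ldots,m\}\times\{0,1,2\}.
$$
For $r=(p,j,\nu)$ we write $\eta_r=\eta_j$, and we let $R_0$ be the set of rows with $\nu=0$. Let $b^p\in\mathbb C^R$ have entry $c_j$ at each row $(p,j,\nu)$ and vanish elsewhere. These vectors are orthogonal, and $\|b^p\|^2=3\|c\|_2^2$. Put $\mathcal N=\operatorname{span}(b^1,\ldots,b^M)$.

A *configuration* consists of a partition $\mathcal B$ of $R$ and a point $\zeta\in\mathbb T^R$ with $\zeta_r=1$ for $r\in R_0$. It defines the quadratic form
$$
\Gamma_{\mathcal B,\zeta}(a)=\sum_{B\in\mathcal B}\Bigl\|\sum_{r\in B}a_r\zeta_r\eta_r\Bigr\|^2,\qquad a\in\mathbb C^R .
$$

**Lemma 3.3.** *There are finitely many configurations such that the average $\Gamma$ of their forms has null space exactly $\mathcal N$.*

*Proof.* Suppose that $a$ is null for every configuration whose form vanishes on $\mathcal N$. By finite dimensionality, it suffices to show that $a\in\mathcal N$.

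First partition $R$ into the triples with fixed $(p,j)$. On every triple take $\zeta=(1,\varpi,\varpi^2)$, and then $\zeta=(1,\varpi^2,\varpi)$, where $\varpi=e^{2\pi i/3}$. Both forms vanish on $\mathcal N$, and together they force $a$ to be constant on each triple. Write $a_{(p,j,\nu)}=\theta_{pj}c_j$.

Next partition $R$ according to $p$. Suppose that $\sum_j\tau_jc_j\eta_j=0$ and $|\tau_j|\le1$. Since $|\tau_j-1|\le2$, we can choose $\zeta$ with $1+\zeta_{(p,j,1)}+\zeta_{(p,j,2)}=\tau_j$ for all $p$ and $j$. The resulting form vanishes on $\mathcal N$, so $\sum_j\theta_{pj}\tau_jc_j\eta_j=0$ for each $p$.

By scaling, every linear relation among the $\eta_j$ is therefore satisfied by the vectors $\theta_{pj}\eta_j$. Hence $\eta_j\mapsto\theta_{pj}\eta_j$ extends to a linear operator. By rigidity, $\theta_{pj}$ is independent of $j$, and so $a\in\mathcal N$. ∎

## 4. A finite family in an orbit

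**Definition 4.1.** Let $E\subset H$ be a finite-dimensional subspace, and let $h\in H$, $0<\sigma\le1$ and $\epsilon>0$. A finite list $(x_i)$ is a *$(\sigma,\epsilon)$-packet for $h$ over $E$* if there are a list $(\xi_i)$ in $E^\perp$ and a linear functional $\phi$ on its span such that
$$
K((\xi_i))<1+\sigma,\qquad \sigma<\|\phi\|<2\sigma,
$$
and
$$
\Bigl\|\sum_ia_ix_i-\xi-\phi(\xi)h\Bigr\|\le\epsilon\|\xi\|
\quad\text{whenever }\ \xi=\sum_ia_i\xi_i .
$$

Such a list is also a $(\sigma,\epsilon+2\|h-h'\|)$-packet for any other vector $h'$.

The next proposition involves no group structure. We will need the fact that $L$ and $\delta$ are chosen before the operators.

**Proposition 4.2.** *Fix $0<\sigma\le1$, $\epsilon>0$, an integer $e$, nonzero scalars $c_1,\ldots,c_m$ and a rigid list $\eta_1,\ldots,\eta_m$. There are $L\in\mathbb N$ and $0<\delta<1$ with the following property. Suppose that $s_1,\ldots,s_m,g$ are unitary operators on $H$ and that $v,w\in H$ satisfy*
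$$
|\langle g^kv,g^lv\rangle-\delta_{kl}|<\delta,\qquad
|\langle s_jg^kw,s_ig^lw\rangle-\delta_{kl}\langle\eta_j,\eta_i\rangle|<\delta
\tag{4.1}
$$
*for all $i,j$ and $|k|,|l|\le L$. Let $\dim E\le e$. Then there are $v'$ with $\|v'-v\|<\epsilon$ and a list $\Lambda$ of operators of the form $s_jg^k$ such that $\Lambda v'$ is a $(\sigma,\epsilon)$-packet for $h=\sum_jc_js_jv$ over $E$.*

The proof occupies the rest of this section. Choose $M$ so large that
$$
z=\frac{6\sigma^2\|c\|_2^2}{M}<\min\Bigl\{z_0(\sigma),\frac\sigma2\Bigr\},
$$
and let $R$ and $\Gamma$ be as in Section 3.2. For $r=(p,j,\nu)$, write $s_r=s_j$. Apply Lemma 3.2 with a small parameter $t$. Constants in the $O$-notation depend only on $\sigma$, $(c_j)$ and $(\eta_j)$, and not on $t$.

### 4.1. Estimates in the coefficient space

The new vectors will be indexed by pairs $(r,i)$ with $r\in R$ and $1\le i\le N$. We order these pairs first by $i$ and then by $r$. For an array $a=(a_{ri})$, let $a_{\cdot i}\in\mathbb C^R$ be its $i$-th column and put $F_r=\sum_ia_{ri}\chi_i$. Define two Hilbert norms by
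$$
A(a)^2=\sum_r\|F_r^\circ\|_2^2+t\sum_i\Gamma(a_{\cdot i}),\qquad
B(a)^2=A(a)^2+\sum_{r\notin R_0}|\ell(F_r)|^2 .
$$
Lemma 3.2(2) gives
$$
A^2\le B^2\le(1+z_t)A^2. \tag{4.2}
$$

A partial sum projection $P$ replaces each $F_r$ by one of its partial sums. It keeps or deletes every column except at most one. By Lemma 3.2(3), that column has squared Euclidean norm at most $64A(a)^2$. Hence
$$
A(Pa)^2\le\Bigl(\bigl(1+\tfrac\sigma2+t\bigr)^2+64t\|\Gamma\|\Bigr)A(a)^2 . \tag{4.3}
$$

Next consider the vector $\boldsymbol\ell=(\ell(F_r))_{r\in R}=\sum_i\ell(\chi_i)a_{\cdot i}$. The Cauchy–Schwarz inequality and Lemma 3.2(3) give
$$
\Gamma(\boldsymbol\ell)^{1/2}\le t\Bigl(\sum_i\Gamma(a_{\cdot i})\Bigr)^{1/2}\le\sqrt t\,A(a).
$$
Since $\Gamma$ is positive definite on $\mathcal N^\perp$ and independent of $t$, it follows that
$$
\Bigl\|\boldsymbol\ell-\sum_p\theta_pb^p\Bigr\|=O(\sqrt t)A(a),
\qquad \theta_p=\frac{\langle\boldsymbol\ell,b^p\rangle}{3\|c\|_2^2}. \tag{4.4}
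$$

Set $\phi(a)=\sum_p\theta_p$ and $b=\sum_pb^p$. We have $\|b\|^2=3M\|c\|_2^2$ and $\|\boldsymbol\ell\|^2\le z_tA(a)^2$, so
$$
|\phi(a)|^2\le\frac{Mz_t}{3\|c\|_2^2}A(a)^2=2\sigma^2\frac{z_t}{z}A(a)^2 . \tag{4.5}
$$
Equality holds when $F_r=b_rF_*$, where $F_*$ attains the maximum in Lemma 3.2(2). Indeed, all columns then lie in $\mathcal N$, and the term involving $\Gamma$ vanishes.

### 4.2. The auxiliary polynomials

Let $\mathbb T^d$ have the following coordinates: a point $y_r\in\mathbb T^n$ for each row $r$, a point $\zeta_r\in\mathbb T$ for each $r\notin R_0$, and one further point $u\in\mathbb T$. We set $\zeta_r=1$ for $r\in R_0$, and we call $y_r,\zeta_r$ the *variables of row $r$*. Put
$$
\Phi=\prod_r\Psi(y_r).
$$
Since the factors depend on separate variables,
$$
\|\Phi-1\|_2=O(t),\qquad
\|F_r(y_r)(\Phi-\Psi(y_r))\|_2=O(t)\|F_r^\circ\|_2 . \tag{4.6}
$$

Each configuration defines a probability measure in the variables $(y,\zeta)$. The point $\zeta$ is fixed, the $y_r$ agree within each class of the partition, and different classes are independent and uniformly distributed. Let $\kappa$ be the average of these measures over the configurations in Lemma 3.3. The $\chi_i$ are distinct and nonconstant, so
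$$
\int\Bigl\|\sum_r\zeta_rF_r(y_r)\eta_r\Bigr\|^2d\kappa=\sum_i\Gamma(a_{\cdot i}).
$$

The measure $\kappa$ is a weak limit of densities $|U_0|^2$, where $U_0(y,\zeta)$ is a trigonometric polynomial with $\|U_0\|_2=1$. To see this, smooth $\kappa$, take a square root and approximate uniformly. The space of arrays is finite-dimensional, so we may choose $U_0$ such that $U=uU_0$ satisfies
$$
\Bigl|\int_{\mathbb T^d}\Bigl\|\sum_r\zeta_rF_r(y_r)\eta_r\Bigr\|^2|U|^2-\sum_i\Gamma(a_{\cdot i})\Bigr|\le A(a)^2
\quad\text{for all }a. \tag{4.7}
$$

### 4.3. Choosing the powers of $g$

Let $\Omega\subset\mathbb Z^d$ be a finite set containing the frequencies of
$$
1,\quad\Phi,\quad U,\quad\zeta_r,\quad
\zeta_r\chi_i(y_r)\Psi(y_r),\quad\zeta_r\chi_i(y_r)\Phi,\quad\zeta_r\chi_i(y_r)U
$$
for all $r$ and $i$. For a large integer $T$, set
$$
L=T\max_{k\in\Omega}\|k\|_1,\qquad\delta=\frac1{2L+1}.
$$
Assume (4.1). Each of the sequences $(s_jg^kv)_{|k|\le L}$ and $(s_jg^kw)_{|k|\le L}$ then has a Gram matrix of norm at most $2$.

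For $\omega\in\{1,\ldots,T\}^d$ and a trigonometric polynomial $f$ on $\mathbb T^d$, write
$$
f[g]=\sum_k\widehat f(k)\,g^{k\cdot\omega}.
$$
The map $f\mapsto f[g]$ is multiplicative. Consider the following families of vectors.

- For each row $r$, the family $\mathcal X_r$ consists of the vectors $s_rg^{k\cdot\omega}v$, where $k\in\Omega\setminus\{0\}$ involves only the variables of row $r$.
- The family $\mathcal Y$ consists of the vectors $s_jg^{k\cdot\omega}w$, where $k\in\Omega$ has $u$-coordinate $1$.
- The family $\mathcal E$ is an orthonormal basis of $E$.

Choose $\omega$ uniformly at random, and take two vectors from different families. One of them has a frequency $k$ with a nonzero coordinate $k_q$ such that the other vector does not depend on $\omega_q$. Fix the remaining coordinates of $\omega$. As $\omega_q$ varies, the first vector runs through $T$ distinct terms of one of the sequences above. The second stays fixed and has squared norm at most $2$. By Bessel's inequality, the expected squared modulus of their inner product is at most $4/T$.

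Also, $k\mapsto k\cdot\omega$ fails to be injective on $\Omega$ with probability at most $|\Omega|^2/T$. The number of pairs of vectors is bounded in terms of $\Omega$, $R$ and $e$. For large $T$, we can therefore fix $\omega$ such that

- the map $k\mapsto k\cdot\omega$ is injective on $\Omega$;
- all inner products between different families are $o(1)$.

Here and below, $o(1)$ tends to zero as $T\to\infty$ with $t$ fixed, uniformly over all operators, vectors and subspaces allowed in the proposition. Inner products within each $\mathcal X_r$ and within $\mathcal Y$ are given by (4.1), up to the error $\delta=o(1)$.

### 4.4. The new generator

Define
$$
v'=\Phi[g]v+\sqrt t\,U[g]w,\qquad
\lambda_{ri}=s_r\,(\zeta_r\chi_i(y_r))[g].
$$
Each $\lambda_{ri}$ has the form $s_jg^k$. By (4.6) and the bound on the Gram matrices, $\|v'-v\|=O(\sqrt t)$, and
$$
\Bigl\|\sum_{r,i}a_{ri}\lambda_{ri}v'-\sum_{r\in R_0}\ell(F_r)s_rv-\xi'(a)\Bigr\|=O(t)A(a),
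$$
where
$$
\begin{aligned}
\xi'(a)={}&\sum_{r\in R_0}s_rF_r^\circ(y_r)[g]v
+\sum_{r\notin R_0}s_r\bigl(\zeta_r(F_r\Psi)(y_r)\bigr)[g]v\\
&+\sqrt t\sum_rs_r\bigl(\zeta_rF_r(y_r)U\bigr)[g]w .
\end{aligned}
$$
By (4.4) and the definition of the vectors $b^p$,
$$
\Bigl\|\sum_{r\in R_0}\ell(F_r)s_rv-\phi(a)h\Bigr\|=O(\sqrt t)A(a).
$$

In the first two sums defining $\xi'(a)$, the term indexed by $r$ lies in the span of $\mathcal X_r$. The third sum lies in the span of $\mathcal Y$. Section 4.3, together with (4.7), therefore gives
$$
\|\xi'(a)\|^2=B(a)^2+(O(t)+o(1))A(a)^2,\qquad
\|P_E\xi'(a)\|=o(1)A(a).
$$
Put $\xi(a)=(I-P_E)\xi'(a)$. Once $T$ is large enough, we have
$$
\|\xi(a)\|=(1+O(t))B(a),\qquad
\Bigl\|\sum_{r,i}a_{ri}\lambda_{ri}v'-\xi(a)-\phi(a)h\Bigr\|=O(\sqrt t)\|\xi(a)\| .
$$

For small $t$, the map $\xi$ is injective. Let $\xi_{ri}$ be the images of the coordinate vectors, and regard $\phi$ as a functional on their span. By (4.2) and (4.3),
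$$
K((\xi_{ri}))\le\sqrt{1+z}\,\bigl(1+\tfrac\sigma2\bigr)+O(t).
$$
By (4.2) and (4.5), including its case of equality,
$$
\sigma\sqrt{2/(1+z)}-O(t)\le\|\phi\|\le\sigma\sqrt2+O(t).
$$
Since $z<\sigma/2\le1/2$, these bounds give $K((\xi_{ri}))<1+\sigma$ and $\sigma<\|\phi\|<2\sigma$ for small $t$. Choosing first $t$ and then $T$ proves Proposition 4.2. ∎

## 5. Conjugates of one-parameter subgroups

In this section $G$ is a connected, simply connected Lie group with Lie algebra $\mathfrak g$, represented on a Hilbert space $\mathcal H$. For $X\in\mathfrak g$ and $\xi\in\mathcal H$, define the spectral measure $\mu_{X,\xi}$ by
$$
\langle\exp(\tau X)\xi,\xi\rangle=\int_{\mathbb R}e^{i\tau x}\,d\mu_{X,\xi}(x).
$$
Note that $\mu_{\operatorname{Ad}(\gamma)X,\xi}=\mu_{X,\gamma^{-1}\xi}$ for $\gamma\in G$. We say that $(X_n)$ *escapes on $\xi$* if $\mu_{X_n,\xi}(I)\to0$ for every bounded interval $I$. The vectors on which a given sequence escapes form a closed subspace.

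We write $\langle V\rangle$ for the ideal generated by a subset $V\subset\mathfrak g$. For an ideal $\mathfrak i$, we let $\mathcal H^{\mathfrak i}$ be the space of vectors fixed by $\exp\mathfrak i$. This space is invariant, and it carries a representation of the simply connected group with Lie algebra $\mathfrak g/\mathfrak i$. A Lie algebra has *compact type* if it is the direct sum of an abelian algebra and a compact semisimple algebra.

### 5.1. Nilpotent elements

**Lemma 5.1.** *If $\operatorname{ad}Z$ is nilpotent, then every vector fixed by $\exp(\mathbb RZ)$ belongs to $\mathcal H^{\langle Z\rangle}$.*

*Proof.* Let $\mathfrak h$ be the smallest ideal such that the group $e^{\mathbb R\operatorname{ad}Z}$ has compact closure on $\mathfrak g/\mathfrak h$. Moore's theorem [Mo] states that every vector fixed by $\exp(\mathbb RZ)$ is fixed by $\exp\mathfrak h$. A relatively compact unipotent one-parameter group is trivial, so $[Z,\mathfrak g]\subset\mathfrak h$. Thus $\mathfrak h+\mathbb RZ$ is an ideal that contains $Z$ and fixes the vector. ∎

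**Lemma 5.2.** *Let $\operatorname{ad}Y$ be nilpotent and let $X\in\mathfrak g$. As $s\to\infty$, the elements $X_s=e^{s\operatorname{ad}Y}X$ escape on every vector orthogonal to $\mathcal H^{\langle[Y,X]\rangle}$.*

*Proof.* We use induction on $\dim\mathfrak g$. If $[Y,X]=0$, there is nothing to prove. Otherwise, let $k\ge1$ be the largest integer for which $Z=(\operatorname{ad}Y)^kX/k!$ is nonzero. Then $s^{-k}X_s\to Z$. The eigenvalues of $\operatorname{ad}X_s$ do not depend on $s$, so $\operatorname{ad}Z$ is nilpotent.

If $\xi\perp\mathcal H^{\langle Z\rangle}$, then $\mu_{Z,\xi}(\{0\})=0$ by Lemma 5.1. By strong continuity, the measures $\mu_{s^{-k}X_s,\xi}$ converge weakly to $\mu_{Z,\xi}$. Hence $X_s$ escapes on $\xi$.

Since $Z\in\langle[Y,X]\rangle$, the remaining vectors are covered by the induction hypothesis, applied to $\mathfrak g/\langle Z\rangle$ acting on $\mathcal H^{\langle Z\rangle}$. ∎

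**Lemma 5.3.** *Let $V$ be a nonzero subspace of $\mathfrak g$. Then $\mathcal H^{\langle Z\rangle}=\mathcal H^{\langle V\rangle}$ for all $Z\in V$ outside a countable union of proper subspaces of $V$.*

*Proof.* Passing to an orthogonal complement, we may assume that $\mathcal H^{\langle V\rangle}=0$. The projection $Q_Z$ onto $\mathcal H^{\langle Z\rangle}$ lies in the center of the von Neumann algebra generated by the representation. These projections therefore commute. With $n=\dim V$, the product $Q_{Z_1}\cdots Q_{Z_n}$ vanishes whenever $Z_1,\ldots,Z_n$ are linearly independent.

Fix $\xi\in\mathcal H$ and $\beta>0$. Suppose that $\{Z\in V:\|Q_Z\xi\|\ge\beta\}$ is not covered by finitely many proper subspaces. We can then choose from it an infinite sequence $(Z_i)$, any $n$ terms of which are linearly independent. This gives $\sum_iQ_{Z_i}\le(n-1)I$, which contradicts $\sum_i\|Q_{Z_i}\xi\|^2=\infty$. Letting $\xi$ run through a countable dense set and $\beta$ through the positive rationals proves the lemma. ∎

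### 5.2. Escape of the spectrum

**Proposition 5.4.** *There is an ideal $\mathfrak c$, with $\mathfrak g/\mathfrak c$ of compact type, having the following property. For almost every $X\in\mathfrak g$, there are $\gamma_n\in G$ such that $X_n=\operatorname{Ad}(\gamma_n)X$ belongs to $X+\mathfrak c$ and escapes on every vector orthogonal to $\mathcal H^{\mathfrak c}$.*

*Proof.* We again use induction on $\dim\mathfrak g$. Suppose first that every ad-nilpotent element is central. Then the nilradical is central. The bracket of $\mathfrak g$ with its radical lies in the nilradical, so the radical is nilpotent, and hence central. A noncompact Levi factor would contain a noncentral ad-nilpotent element. Thus $\mathfrak g$ has compact type, and we take $\mathfrak c=0$ and $\gamma_n=1$.

Otherwise, let $Y$ be ad-nilpotent and noncentral, and put $V=[Y,\mathfrak g]$ and $\mathfrak j=\langle V\rangle$. Apply the induction hypothesis to $\mathfrak g/\mathfrak j$ acting on $\mathcal H^{\mathfrak j}$, and let $\mathfrak c$ be the preimage of the resulting ideal. For almost every $X$, we obtain $\gamma_n'\in G$ such that $\operatorname{Ad}(\gamma_n')X$ lies in $X+\mathfrak c$ and escapes on $\mathcal H^{\mathfrak j}\ominus\mathcal H^{\mathfrak c}$. By Lemma 5.3, we also have $\mathcal H^{\langle[Y,X]\rangle}=\mathcal H^{\mathfrak j}$ for almost every $X$.

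Set $\gamma_n=\gamma_n'\exp(s_nY)$. Then $X_n\equiv\operatorname{Ad}(\gamma_n')X$ modulo $\mathfrak j$, so the two properties just obtained persist. Let $(\xi_i)$ be dense in $(\mathcal H^{\mathfrak j})^\perp$. By Lemma 5.2, applied to the vectors $(\gamma_n')^{-1}\xi_i$, we can choose $s_n$ so large that $\mu_{X_n,\xi_i}([-n,n])<1/n$ for $i\le n$. Thus $X_n$ escapes on $(\mathcal H^{\mathfrak j})^\perp$ as well. ∎

Now let $\pi$ be a representation of $G$ on $H$. For $x\in H$, Wiener's lemma gives
$$
\alpha_X(x):=\sum_{y\in\mathbb R}\mu_{X,x}(\{y\})^2
=\lim_{T\to\infty}\frac1T\int_0^T|\langle\exp(\tau X)x,x\rangle|^2\,d\tau .
$$
This number also equals $\mu_{X,x\otimes\bar x}(\{0\})$, computed in $\pi\otimes\bar\pi$. Suppose that $L(\alpha_X(x)+\alpha_X(x'))<\delta^2$. Averaging over $g=\exp(\tau X)$ then gives $g\in\exp(\mathbb RX)$ with
$$
|\langle g^kx,x\rangle|<\delta,\qquad|\langle g^kx',x'\rangle|<\delta
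\qquad(0<|k|\le L). \tag{5.1}
$$

**Corollary 5.5.** *Let $\pi$ be weakly mixing. There are an ideal $\mathfrak c$ with $\mathfrak g/\mathfrak c$ of compact type, an element $X\in\mathfrak g$ and conjugates $X_n=\operatorname{Ad}(\gamma_n)X$ such that*

1. *$\alpha_{X_n}(x)\to0$ for every $x\in H$;*
2. *$X_n$ escapes on every vector orthogonal to $H^{\mathfrak c}$.*

*Proof.* Apply Proposition 5.4 to $\pi\oplus(\pi\otimes\bar\pi)$, acting on a space $\mathcal H$. This representation is weakly mixing, since weak mixing is preserved by tensor products with arbitrary representations.

On $\mathcal H^{\mathfrak c}$, the group acts through $\mathbb R^k\times G_c$ with $G_c$ compact. Let $\nu$ be a finite measure of maximal spectral type for $\mathbb R^k$ on this space. It has no atoms, since an eigenspace would contain a finite-dimensional subrepresentation. By Fubini's theorem, for almost every $X'\in\mathbb R^k$,
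$$
(\nu\times\nu)\{(p,q):(p-q)\cdot X'=0\}=0 .
$$
Such an $X'$ has no eigenvectors. Every element of the Lie algebra of $G_c$ commutes with $X'$ and has pure point spectrum. Consequently, almost every $X\in\mathfrak g$ has no nonzero fixed vector in $\mathcal H^{\mathfrak c}$.

Fix such an $X$ for which Proposition 5.4 applies. Each $X_n$ acts as $X$ on $\mathcal H^{\mathfrak c}$, and $(X_n)$ escapes on the orthogonal complement. Hence $\mu_{X_n,\xi}(\{0\})\to0$ for all $\xi\in\mathcal H$. Taking $\xi=x\otimes\bar x$ gives (1), and (2) is part of Proposition 5.4. ∎

## 6. One stage of the construction

**Proposition 6.1.** *Let $\pi$ be a cyclic, weakly mixing representation of a connected locally compact group $G$. Let $v,h\in H$ be unit vectors, let $E\subset H$ be finite-dimensional, and let $0<\sigma\le1$ and $0<\epsilon<1$. There are $v'$ with $\|v'-v\|<\epsilon$ and a list $\Lambda$ in $G$ such that $\Lambda v'$ is a $(\sigma,\epsilon)$-packet for $h$ over $E$.*

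We first reduce to Lie groups. It suffices to prove the proposition for unit vectors arbitrarily close to $v$ and $h$. By the Gleason–Yamabe theorem and strong continuity, we may therefore assume that $v$ and $h$ are fixed by a compact normal subgroup with Lie quotient. The fixed space of this subgroup is a cyclic, weakly mixing subrepresentation. We restrict to it and replace $E$ by its orthogonal projection onto that space.

After passing to the universal cover, we may assume that $G$ is a simply connected Lie group. Let $\mathfrak c$, $\gamma_n$ and $X_n$ be as in Corollary 5.5. There are two cases.

### 6.1. The case $H^{\mathfrak c}\ne0$

On $H^{\mathfrak c}$ the group acts through $\mathbb R^k\times G_c$. An isotypic component of $G_c$ gives a nonzero invariant subspace $H_1\otimes\mathbb C^D$ on which $\pi=\pi_1\otimes\rho$, where $\pi_1$ factors through $\mathbb R^k$. After moving a character from $\pi_1$ to $\rho$, we may assume that the trivial character lies in the support of the spectral measure of $\pi_1$. Thus any finite subset of $G$ almost fixes some unit vector of $H_1$.

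Fix a unit vector $x\in\mathbb C^D$. Suppose that an operator $\Theta$ on $\operatorname{span}\rho(G)x$ has every $\rho(s)x$ as an eigenvector. The eigenvalue $\langle\Theta\rho(s)x,\rho(s)x\rangle$ is continuous in $s$ and takes finitely many values. Since $G$ is connected, $\Theta$ is scalar. These conditions on $\Theta$ are linear, so finitely many of them suffice. There is therefore a finite set $S_0\subset G$ such that $(\rho(s_j)x)$ is rigid for every finite list $(s_j)$ containing $S_0$.

By [DM], we can move $v$ by less than $\epsilon/2$ to a cyclic unit vector, which we again call $v$. Choose $s_j\in G$ and nonzero scalars $c_j$ with
$$
\Bigl\|h-\sum_jc_js_jv\Bigr\|<\epsilon/4 .
$$
Append each element of $S_0$ twice, with coefficients $1$ and $-1$. The sum is unchanged, and the list $\eta_j=\rho(s_j)x$ is now rigid. Let $L$ and $\delta$ be given by Proposition 4.2 with tolerance $\epsilon/2$ and $e=\dim E$.

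Choose a unit vector $f\in H_1$ with $\|\pi_1(s_j)f-f\|<\delta/10$ for all $j$, and set $w=f\otimes x$. By compactness, there is an integer $Q$ such that every unitary $D\times D$ matrix has a power, with exponent between $1$ and $Q$, within $\delta/(10L)$ of the identity. Corollary 5.5(1) and (5.1) give $g_0\in G$ with
$$
|\langle g_0^kv,v\rangle|<\delta/10,\qquad|\langle g_0^kw,w\rangle|<\delta/10\qquad(0<|k|\le2LQ).
$$
Let $g=g_0^q$, where $1\le q\le Q$ and $\|\rho(g)-I\|<\delta/(10L)$. The first condition in (4.1) then holds.

For the second, put $f_k=\pi_1(g)^kf$. Since $\pi_1(G)$ is commutative,
$$
\|g^kw-f_k\otimes x\|<\frac{\delta}{10},\qquad
\|s_jg^kw-f_k\otimes\eta_j\|<\frac{2\delta}{10}\qquad(|k|\le L).
$$
The first estimate gives $|\langle f_k,f_l\rangle-\delta_{kl}|<3\delta/10$. The second then gives the remaining condition in (4.1), with error less than $7\delta/10$. Proposition 4.2 provides the required packet. ∎

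### 6.2. The case $H^{\mathfrak c}=0$

Now $(X_n)$ escapes on every vector. Choose $0<\beta<\epsilon/4$ and an integer $m$ with $\sqrt{2/m}<\epsilon/8$. Put
$$
c_0=\frac1\beta,\qquad c_1=\cdots=c_m=-\frac1{m\beta},\qquad\eta_0=\cdots=\eta_m=1\in\mathbb C .
$$
Let $L$ and $\delta$ be given by Proposition 4.2 for these data, with tolerance $\epsilon/2$ and $e=\dim E$. Fix $\delta'>0$ with
$$
\delta'<\min\Bigl\{\frac{\beta\epsilon}{8},\ \frac{\delta^2}{136L}\Bigr\}.
$$

By Corollary 5.5(1), some $X'=X_{n_0}$ satisfies $\alpha_{X'}(v)<\delta'$. Choose $\tau_0>0$ such that $\|\exp(\tau X')v-v\|<\delta'$ for $0\le\tau\le m\tau_0$. For large $n$, set
$$
\gamma=\gamma_n\gamma_{n_0}^{-1},\qquad u=\gamma^{-1}h .
$$
Then $\mu_{X',u}=\mu_{X_n,h}$. As $n\to\infty$, we have $\alpha_{X'}(u)\to0$, and the mass of $\mu_{X',u}$ leaves every bounded interval. The latter fact implies both $\langle u,v\rangle\to0$ and
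$$
\frac1{\tau_0}\int_0^{\tau_0}\Bigl\|\frac1m\sum_{j=1}^m\exp(j\tau X')u\Bigr\|^2d\tau\longrightarrow\frac1m .
$$
We can therefore fix $n$ and $a=\exp(\tau X')$, with $0\le\tau\le\tau_0$, such that
$$
\alpha_{X'}(u)<\delta',\qquad|\langle u,v\rangle|<\delta',\qquad
\Bigl\|\frac1m\sum_{j=1}^ma^ju\Bigr\|^2<\frac2m .
$$

We store $u$ in the generator by setting
$$
v_1=\sqrt{1-\beta^2}\,v+\beta u,\qquad s_j=\gamma a^j\quad(0\le j\le m).
$$
Then $\|v_1-v\|<\epsilon/2$ and $|\|v_1\|^2-1|<\delta'$. Since $\gamma u=h$ and $\|a^jv-v\|<\delta'$, we obtain
$$
\Bigl\|\sum_{j=0}^mc_js_jv_1-h\Bigr\|\le\frac{\delta'}\beta+\sqrt{\frac2m}<\frac\epsilon4 . \tag{6.1}
$$

The inequality $\mu_{X',v_1}\le2\mu_{X',v}+2\mu_{X',u}$ gives $\alpha_{X'}(v_1)<16\delta'$. Since $2L\cdot17\delta'<\delta^2/4$, (5.1) provides $g\in\exp(\mathbb RX')$ with
$$
|\langle g^kv_1,v_1\rangle|<\delta/2,\qquad|\langle g^kv,v\rangle|<\delta/2\qquad(0<|k|\le2L).
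$$
The elements $g$ and $a$ commute, so
$$
|\langle s_jg^kv,s_ig^lv\rangle-\langle g^kv,g^lv\rangle|\le2\delta'<\delta/2 .
$$
Thus (4.1) holds with $v_1$ as the generator and $w=v$ as the auxiliary vector. Proposition 4.2 and (6.1) provide the required packet. This completes the proof of Proposition 6.1. ∎

## 7. Assembling the basis

### 7.1. Extending a finite basis

**Lemma 7.1.** *Let $\pi$ be as in Proposition 6.1 and let $K_0>1$. There is $q<1$ with the following property. Suppose that $f\in H$, $\eta>0$, a finite list $\Lambda$ in $G$ and a nonempty open set $O\subset H$ satisfy*
$$
K(\Lambda v)<K_0,\qquad\operatorname{dist}(f,\operatorname{span}\Lambda v)<\eta\qquad(v\in O).
$$
*Then there are a list $\Lambda'$ beginning with $\Lambda$ and a nonempty open set $O'\subset O$ for which the same inequalities hold with $q\eta$ in place of $\eta$.*

*Proof.* Choose $0<\sigma\le1$ with $(1+\sigma)\sqrt{1+4\sigma^2}<K_0$, and put $q=(1+\sigma^2)^{-1/2}$. For a fixed list, both inequalities are open conditions on $v$. It therefore suffices to obtain them at one point of $O$.

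Fix a nonzero $v\in O$ and let $E_0=\operatorname{span}\Lambda v$. If $f\in E_0$, take $\Lambda'=\Lambda$. Otherwise, let $h$ be the normalization of $f-P_{E_0}f$, and put $E=E_0+\mathbb Ch$. For small $\epsilon$, Proposition 6.1 and rescaling give $v'\in O$ with $\|v'-v\|<\epsilon\|v\|$, and a list $\Lambda_1$ such that $\Lambda_1v'$ is a $(\sigma,\epsilon)$-packet for $h$ over $E$. Let $(\xi_i)$ and $\phi$ be as in Definition 4.1.

Consider the *model list*, consisting of $\Lambda v$ followed by the vectors $\xi_i+\phi(\xi_i)h$. Its two parts are orthogonal, and
$$
\|\xi\|\le\|\xi+\phi(\xi)h\|\le\sqrt{1+4\sigma^2}\,\|\xi\|\qquad(\xi\in\operatorname{span}(\xi_i)).
$$
Its basis constant is therefore at most
$$
\max\bigl\{K(\Lambda v),\ (1+\sigma)\sqrt{1+4\sigma^2}\bigr\}<K_0 .
$$
The projection of $h$ onto the span of the second part has squared norm $\|\phi\|^2/(1+\|\phi\|^2)$. Hence the distance from $f$ to the span of the model list is at most $q\operatorname{dist}(f,E_0)<q\eta$.

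Let $\Lambda'$ be $\Lambda$ followed by $\Lambda_1$. The linear map sending the model list to $\Lambda'v'$ differs from the inclusion by an operator of norm at most $C\epsilon$, where $C$ depends only on $\Lambda$ and $v$. The two bounds for the model list do not depend on $\epsilon$. For small $\epsilon$, both strict inequalities therefore hold for $\Lambda'v'$. ∎

### 7.2. Proofs of the main results

*Proof of Theorem 1.1.* Clearly (3) implies (1).

Assume (1). Then $v$ is cyclic. Since $H$ is reflexive, the biorthogonal functionals have dense span, so the bounded sequence $(g_nv)$ tends weakly to zero. If $P$ is the projection onto a finite-dimensional invariant subspace, then $\|Pv\|=\|Pg_nv\|\to0$. Hence $P$ vanishes on the orbit of $v$, and $P=0$. This proves (2).

Assume (2). Fix $K_0>1$ and a dense sequence $(f_j)$ in $H$. We construct families $\mathcal U_n$ of disjoint nonempty open sets, with dense union, and a finite list $\Lambda_O$ for each $O\in\mathcal U_n$. We begin with $\mathcal U_0=\{H\}$ and the empty list. For $n\ge1$, each $O\in\mathcal U_n$ is to lie in a member of $\mathcal U_{n-1}$ whose list is an initial segment of $\Lambda_O$. We also require
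$$
K(\Lambda_Ov)<K_0,\qquad
\operatorname{dist}(f_j,\operatorname{span}\Lambda_Ov)<\frac1n\qquad(v\in O,\ j\le n).
$$
Finitely many applications of Lemma 7.1 produce such a set inside any nonempty open subset of a member of $\mathcal U_{n-1}$. A maximal disjoint family of such sets therefore has dense union, and we take it as $\mathcal U_n$.

By Baire's theorem, $\bigcap_n\bigcup\mathcal U_n$ is a dense $G_\delta$. A vector $v$ in this set determines an increasing sequence of lists. Let $(g_n)$ be their union. The sequence $(g_nv)$ has dense span, so it is infinite. Its partial sum projections are bounded by $K_0$ on its linear span, so it is a Schauder basis with constant at most $K_0$. Intersecting these $G_\delta$ sets over $K_0=1+1/k$, $k\in\mathbb N$, proves (3). ∎

*Proof of Corollary 1.2.* The regular representation of a second countable group is cyclic [GM], and so are its subrepresentations. If $G$ is not compact, the matrix coefficients vanish at infinity. Every nonzero subrepresentation is then weakly mixing, and in particular infinite-dimensional, so Theorem 1.1 applies. If $G$ is compact, then $L^2(G)$ is infinite-dimensional and the constants form an invariant line, so condition (2) fails. ∎

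*Proof of Corollary 1.3.* By Schur's lemma, the direct sum is weakly mixing. Realize equivalent summands on the same space. Choose nonzero vectors $v_k$ with $\sum_k\|v_k\|^2<\infty$ that are mutually orthogonal within each equivalence class. An operator in the commutant acts by a scalar matrix on each class. If it annihilates $(v_k)$, all its entries vanish. Thus $(v_k)$ is separating for the commutant and hence cyclic, and Theorem 1.1 applies. ∎

*Proof of Corollary 1.4.* Let $\mathbb R^d$ act on $L^2(\mu)$ by multiplication by characters. This representation is cyclic, and it is weakly mixing exactly when $\mu$ has no atoms. Its cyclic vectors are the functions $v$ that are nonzero almost everywhere. For such a $v$, multiplication by $v$ is a unitary map from $L^2(|v|^2\mu)$ onto $L^2(\mu)$ that takes the exponentials to the orbit of $v$. Every finite measure equivalent to $\mu$ has the form $|v|^2\mu$, so the assertion follows from Theorem 1.1. ∎

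**Remark 7.2.** Theorem 1.1 also holds for $G=\mathbb Z$. Indeed, Section 6.1 applies with $H_1=H$ and $D=1$, where rigidity is automatic. The element $g_0$ is supplied by Wiener's lemma on the circle, and Section 7 does not use connectedness. Thus a unitary operator on an infinite-dimensional separable Hilbert space has a two-sided orbit containing a Schauder basis if and only if it has simple spectrum and no eigenvalues.
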